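\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newcommand{\Af}{\mathbb A_f}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
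\newcommand{\cX}{\mathcal X}
\newcommand{\Ot}{\widetilde{\mathrm O}^+}
\newcommand{\SOt}{\widetilde{\mathrm{SO}}^+}
\newcommand{\latt}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Schur multipliers of orthogonal groups and the Brauer group of modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the second homology of the stable orthogonal group of an even lattice of signature $(2,n)$ containing $2U\oplus E_8(-1)$ has no $\ell$-torsion for any prime $\ell\ge5$. It follows that, in every degree, the Brauer group of the moduli stack of polarised K3 surfaces has order $2^a3^b$. Both remaining primes occur.
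\end{abstract}

\noindent The first two homology groups of a modular group govern the line bundles and the gerbes on the corresponding moduli space. For K3 surfaces and irreducible symplectic manifolds the basic groups are the stable orthogonal groups of lattices $L$ of signature $(2,n)$. Gritsenko, Hulek and Sankaran~\cite{GHS} computed $H_1$ of these groups and showed that the modular varieties are simply-connected. Our subject is $H_2$, the Schur multiplier. Its torsion subgroup is dual to the Brauer group of the moduli stack.
\smallskip

\noindent\emph{Notation.} We follow~\cite{GHS}. Thus $U$ is the hyperbolic plane, $\cD_L$ is the period domain of $L$, and $\Ot(L)$ consists of the isometries that preserve $\cD_L$ and act trivially on $L^\vee/L$. Its subgroup of determinant~$1$ is $\SOt(L)$. For $e$ isotropic and $a\perp e$ the Eichler transvection is
$$
t(e,a)\colon v\longmapsto v-(a,v)e+(e,v)a-\tfrac12(a,a)(e,v)e .
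$$
For a prime $r$ we put $L_r=L\otimes\ZZ_r$. The finite ad\`eles away from a set $\Sigma$ of primes are $\Af^\Sigma$.
\medskip

The rational part of $H_2$ is known. Bruinier~\cite{Bru} found the rank of the group generated by Heegner divisors. Bergeron, Li, Millson and Moeglin~\cite{BLMM} proved the Noether--Lefschetz conjecture, that these divisors span $H^2$ over $\QQ$, using Arthur's classification. Di Lorenzo, Fringuelli and Vistoli~\cite{DFV} combined this with~\cite{GHS} to determine the integral Picard groups of the K3 moduli stacks as abstract groups.

These methods do not see the torsion in $H_2$. Theorems on torsion in the cohomology of Shimura varieties, such as those of~\cite{LSu} and~\cite{CS}, require regular coefficients or generic Hecke eigenvalues, and neither is available here. Brauer groups have been computed for some moduli stacks of curves and abelian varieties (see~\cite{AM}, \cite{DP}). We know of no earlier result for K3 surfaces of general degree.

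We prove in Theorem~\ref{main} that there is no $\ell$-torsion for $\ell\ge5$, even when $\ell$ divides $\det L$. This is a Noether--Lefschetz theorem with torsion coefficients: every class in $H^2$ modulo $\ell$ is the class of a line bundle. The proof does not use Arthur's classification or~\cite{BLMM}. It attaches to each class modulo $\ell$ a first Fourier--Jacobi coefficient, and shows that this coefficient determines the class up to the Hodge class.

Section~\ref{s:results} contains the statement and some examples. In Section~\ref{s:symbols} we use modular symbols to show that a class is detected on products of modular curves unless it is invariant under Hecke correspondences. The invariant classes are found in Section~\ref{s:invariant}. In Section~\ref{s:galois} we determine the Galois action and derive Maass relations. Section~\ref{s:FJ} constructs the Fourier--Jacobi coefficient and completes the proof. The consequences for Brauer groups and second homotopy groups are in Section~\ref{s:brauer}.

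\section{The second homology group}\label{s:results}

Let $L$ be an even lattice of signature $(2,n)$ and let $\lambda$ be the class of the Hodge bundle. We write $s(L)$ for the dimension of the space of cusp forms of weight $1+n/2$ for the dual Weil representation of $L$, the space of obstructions to Borcherds products. Suppose that $L=2U\oplus L_0$. By the theta decomposition and Serre duality (see~\cite{Bo}),
\begin{equation}\label{serre}
s(L)=\dim H^1(\overline\cM_{1,1},\cJ_\CC),
\end{equation}
where $\cJ_\CC$ is the vector bundle of holomorphic Jacobi forms of weight~$0$ and index~$L_0$.

We shall use two known theorems.

\begin{theorem}[{\cite[Theorem 1.7, Proposition 3.4]{GHS}}]\label{thGHS}
If $L$ contains $2U$, $\rank_2(L)\ge6$ and $\rank_3(L)\ge5$, then $\SOt(L)$ is perfect and is generated by Eichler transvections.
\end{theorem}

Here $\rank_r(L)$ is the rank of the bilinear form modulo~$r$.

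\begin{theorem}[\cite{Bru}]\label{thBru}
If $L$ contains $2U$ and $n\ge3$, then $\lambda$ and the Heegner divisors span a subspace of dimension $1+s(L)$ in $\Pic(\SOt(L)\backslash\cD_L)\otimes\QQ$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be an even lattice of signature $(2,n)$ containing $2U\oplus E_8(-1)$. Then
$$
H_2\big(\Ot(L),\ZZ[\tfrac16]\big)\cong H_2\big(\SOt(L),\ZZ[\tfrac16]\big)\cong\ZZ[\tfrac16]^{\,1+s(L)} .
$$
\end{theorem}

The first Betti number of $\SOt(L)$ is zero, so by Theorem~\ref{thBru} the second is at least $1+s(L)$. The classes in that theorem are invariant under $\Ot(L)$, whose homology away from $2$ is a direct summand of that of $\SOt(L)$. By universal coefficients it is therefore enough to prove that
\begin{equation}\label{bound}
\dim H^2(\SOt(L),\FF_\ell)\le 1+s(L)\qquad\text{for every prime }\ell\ge5 .
\end{equation}
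This will be done in Subsection~\ref{ss:proof}.

\begin{corollary}
For $L$ as in Theorem~\ref{main}, a class in $H_2(\Ot(L),\ZZ[\frac16])$ is determined by its intersection numbers with $\lambda$ and the Heegner divisors.
\end{corollary}

\begin{example}
The theorem applies for every $d$ to the lattice
$$
L_{2d}=2U\oplus2E_8(-1)\oplus\latt{-2d}
$$
of K3 surfaces of degree $2d$. It also applies to the period lattices of cubic fourfolds and of polarised symplectic manifolds of type $\mathrm{K3}^{[m]}$ or $\mathrm{OG}10$.
\end{example}

\begin{example}
If $L$ is unimodular of signature $(2,8m+2)$, $m\ge1$, then $H_2(\Orth^+(L),\ZZ[\frac16])$ is free of rank $\dim M_{4m+2}(\SL_2(\ZZ))$.
\end{example}

It is necessary to invert both $2$ and $3$: see Example~\ref{sharp}. We do not determine the torsion at these two primes.

\section{Modular symbols}\label{s:symbols}

From here to the end of Section~\ref{s:FJ} we fix $L$ as in Theorem~\ref{main} and a prime $\ell\ge5$. We put $k=\overline\FF_\ell$ and let $S$ be the set of primes dividing $6\ell\det L$. We write
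$$
L=U\oplus U_1\oplus L_0,\qquad M=U_1\oplus L_0,
$$
where $U$ and $U_1$ have hyperbolic bases $e,f$ and $e_1,f_1$, and $L_0\supset E_8(-1)$.

\subsection{The congruence tower}

Let $\bG=\GSpin(L\otimes\QQ)$ and $G=\Spin(L\otimes\QQ)$. Let $K_r$ be the intersection of $\bG(\QQ_r)$ with the units of the even Clifford algebra of $L_r$, and put
$$
K=\textstyle\prod_r K_r,\qquad \Gamma=\Gamma(L)=G(\QQ)\cap K .
$$
Transvections lift to unipotent elements of $G$, denoted by the same symbols. By Theorem~\ref{thGHS} we have $\Gamma/\{\pm1\}=\SOt(L)$. So we have to bound the dimension of
$$
T=H^2(\Gamma,k).
$$

The Shimura varieties $\Sh_{K'}$ of $\bG$ are defined over $\QQ$, and $\Sh_K(\CC)$ is the orbifold $\Gamma\backslash\cD_L$. Hence $\Gal(\overline\QQ/\QQ)$ acts on $T$. Put
$$
A=\varinjlim_{K'}H^2(\Sh_{K',\overline\QQ},k),\qquad A^\circ=\varinjlim_{\Gamma'}H^2(\Gamma',k),
$$
where $\Gamma'$ runs over the congruence subgroups of $\Gamma$. Then $A$ is a smooth representation of $\bG(\Af)$ with a commuting Galois action. Restriction to the identity component is a $G(\Af)$-equivariant map $A\to A^\circ$. The centre $\Af^\times$ fixes the image of $T$ in $A$.

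The congruence kernel of $G$ has order at most $2$, by~\cite[\S11]{Kn1}. So $A^\circ$ is also the limit over all subgroups of finite index, and $\varinjlim H^1(\Gamma',k)=0$.

The sublattice $U\oplus U_1$ gives the subgroup
$$
\bH=\{(g_1,g_2)\in\GL_2\times\GL_2\mid\det g_1=\det g_2\}\subset\bG .
$$
We number the factors so that $t(e,xf_1)$ is upper triangular unipotent in the first and $t(e,xe_1)$ in the second. Let $Z=\{t(e,xe_1)\}$. It is the centre of the Heisenberg group $\Heis$ generated by $t(e,u)$ and $t(e_1,u)$ for $u\in L_0\otimes\QQ$. The first $\SL_2$ and $\Heis$ generate the Jacobi group.

Define $A_\bH$ for $\bH$ as $A$ was defined for $\bG$. Pull-back is a map
$$
\res\colon A\longrightarrow A_\bH
$$
that commutes with $\bH(\Af)$ and the Galois group. The group $\bH(\Af)$ permutes the components of both towers transitively. The $H^2$ of the identity component of the tower for $\bH$ is $\cH\otimes\cH$, where $\cH=\varinjlim H^1(Y(N),k)$ and $Y(N)$ is the connected open modular curve.

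The next statement is a form of Ihara's lemma.

\begin{lemma}\label{ihara}
If $p\not\equiv0,\pm1\bmod\ell$, then no non-zero element of $A_\bH$ is fixed by the first factor $\SL_2(\QQ_p)$.
\end{lemma}
\begin{proof}
It is enough to prove this for $\cH$. The pro-order of $\SL_2(\ZZ_p)$ is prime to $\ell$. So an invariant class is represented, for some $N$ prime to $p$, by homomorphisms to $k$ from the principal congruence subgroup of level $N$ and from its conjugate by $\diag(p,1)$, which agree on the intersection. They extend to the amalgam, which is the subgroup of level $N$ in $\SL_2(\ZZ[1/p])$. That group has the congruence subgroup property~\cite{Se}, so the class is zero in $\cH$.
\end{proof}

\subsection{Restriction to products of modular curves}

With complex coefficients, theorems on injectivity of restriction to Hecke translates of a subvariety go back to Oda (see~\cite{Od}, \cite{Ve}). The following version has torsion coefficients and lets us fix the position of the subvariety at finitely many primes. The proof uses modular symbols in the sense of~\cite{AR}, twisted by a character.

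\begin{theorem}\label{restriction}
For $\beta\in A$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\res(g\beta)=0$ for all $g\in\bG(\Af)$.
\item[{\rm(ii)}] For some finite set $\Sigma$ of primes, $\res(g\beta)=0$ for all $g\in G(\Af^\Sigma)$.
\item[{\rm(iii)}] $\beta$ is fixed by $G(\QQ_p)$ for all sufficiently large $p$.
\end{itemize}
\end{theorem}

By the \emph{long root groups} we mean the four groups $\{t(a,xb)\}$ with $a\in\{e,f\}$ and $b\in\{e_1,f_1\}$.

\begin{lemma}\label{type}
Let $p\notin S$ be large in terms of $n$. Every smooth representation of $G(\QQ_p)$ over $k$ with non-trivial action contains an eigenvector for a principal congruence subgroup $C_p$ of level $p^j$, $j\ge1$, whose character is non-trivial on the intersection of $C_p$ with each long root group.
\end{lemma}
\begin{proof}
The subgroup of level $p$ normally generates $G(\QQ_p)$. So for some $j\ge1$ there is a vector fixed at level $p^{j+1}$ but not at level $p^j$. The quotient of these two groups is $\bigwedge^2(L/pL)$, and $t(a,p^jb)$ maps to $a\wedge b$. We obtain an eigenvector whose character is given by a non-zero alternating form $X$ on $L/pL$.

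The adjoint representation is absolutely irreducible, so each of the four functions $g\mapsto X(ga,gb)$ on the connected group $G_{\FF_p}$ is non-zero. Their product has bounded degree. By the Lang--Weil estimate it is non-zero at some point of $G(\FF_p)$ if $p$ is large. Translate the eigenvector accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restriction}]
Clearly (i) implies (ii), and (iii) implies (i) by Lemma~\ref{ihara}.

Fix $\Sigma$ and a large prime $p\notin\Sigma\cup S$. The classes satisfying (ii) form a subspace stable under $G(\Af^\Sigma)$ and $\bH(\Af)$. It is therefore enough to show that $G(\QQ_p)$ acts trivially on its image in $A^\circ$. Suppose not. Then this image contains an eigenvector $\beta\ne0$ for a group $C_p$, with character $\psi$ as in Lemma~\ref{type}.

The Tits building of $G$ over $\QQ$ is the incidence graph of isotropic lines and planes. Let $\cA$ be the apartment defined by $e,e_1,f,f_1$. It contains the opposite chambers
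$$
c^+=(\latt e\subset\latt{e,e_1}),\qquad c^-=(\latt f\subset\latt{f,f_1}).
$$
Let $P$ be the stabiliser of $c^+$ and $N^-$ the unipotent radical of the stabiliser of $c^-$. For $r\in\Sigma$ choose a compact open subgroup $C_r\subset G(\QQ_r)$ that fixes $\beta$ and satisfies $C_r=(C_r\cap N^-)(C_r\cap P)$. The group $C_p$ has this factorisation too. Let $\Delta$ be the group of elements of $G(\QQ)$ that lie in $C_r$ for all $r\in\Sigma\cup\{p\}$. By uniqueness of factorisation in the big cell,
\begin{equation}\label{iwahori}
\Delta=(\Delta\cap N^-)(\Delta\cap P).
\end{equation}
Since $C_p$ is a pro-$p$ group, $\beta$ comes from a class $b\in H^2(\Gamma_1,k_\psi)$. Here $\Gamma_1\subset\Delta$ is the congruence subgroup defined by $C_p$ and a small level away from $p$, and $k_\psi$ is the one-dimensional module that picks out the $\psi$-eigenspace.
\smallskip

\emph{The symbol.} Consider a subgroup $\Gamma'\subset\Gamma_1$ and a non-empty $\Gamma'$-stable subgraph $\cS$ of the building. Call the pair \emph{clean} if the stabiliser of each vertex and each edge has an abelian normal subgroup on which $\psi$ is non-trivial. Such a stabiliser has no cohomology with coefficients in $k_\psi$. So for a clean pair $H^*_{\Gamma'}(\cS,k_\psi)=0$, and we obtain a map
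\begin{equation}\label{symbol}
H^2(\Gamma',k_\psi)\cong H^2_{\Gamma'}(\operatorname{cone}\cS,\cS;k_\psi)\longrightarrow H^1(\cS,k),
\end{equation}
which we call the symbol. It is compatible with inclusions of clean pairs. It is injective if $\cS$ is connected, because $(\operatorname{cone}\cS,\cS)$ then has no cohomology below degree~$2$.

The stabiliser in $G$ of a vertex or edge of $\cA$ has an abelian normal unipotent subgroup containing a long root group $Z'$. For $\gamma\in\Delta$ the group $\Gamma_1\cap\gamma Z'\gamma^{-1}$ is dense in $C_p\cap\gamma Z'(\QQ_p)\gamma^{-1}$, so $\psi$ is non-trivial on it. Hence $(\Gamma_1,\Delta\cA)$ is clean.
\smallskip

\emph{The symbol of $b$ vanishes on $\gamma\cA$ for all $\gamma\in\Delta$.} The class $\gamma^{-1}\beta$ is a multiple of a translate of $\beta$ by $G(\Af^\Sigma)$, so it restricts to zero. Thus $b$ vanishes on a congruence subgroup $\Gamma_2$ of $\Gamma_1\cap\gamma(\SL_2\times\SL_2)\gamma^{-1}$. Restriction to a subgroup of $p$-power index is injective, so we may assume that $\Gamma_2$ is defined by further conditions only away from~$p$. The long root groups lie in $\SL_2\times\SL_2$, so $(\Gamma_2,\Gamma_2\gamma\cA)$ is again clean. The claim follows from the compatibility of~\eqref{symbol} with inclusions.
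\smallskip

\emph{Conclusion.} Let $\cS_0$ be the connected component containing $c^+$ of the union of the closed chambers $\gamma c^+$, $\gamma\in\Delta$. By~\eqref{iwahori} each of these chambers is $uc^+$ with $u\in\Delta\cap N^-$. It is opposite to $c^-$, and the apartment spanned by the two is $u\cA$. By the Solomon--Tits theorem every $1$-cycle $\sum z_u\,uc^+$ equals $\sum z_u[u\cA]$. So the symbol of $b$ vanishes on $H_1(\cS_0)$.

Let $\Delta_0\subset\Delta$ be the stabiliser of $\cS_0$. It contains the stabilisers in $\Delta$ of all vertices of $\cS_0$. Hence $(\Gamma_1\cap\Delta_0,\cS_0)$ is clean, and $b$ vanishes on $\Gamma_1\cap\Delta_0$.

We claim that $\Delta_0$ has finite index in $\Delta$. Let $R$ be the ring of rational numbers that are integral at $\Sigma\cup\{p\}$. For some integer $m>0$ the group $\Delta_0$ contains $t(f,xe_1)$ and $t(f_1,u)$ for all $x\in mR$ and $u\in mL_0\otimes R$, because these elements fix a vertex of $c^+$. The commutators
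$$
[t(f,xe_1),t(f_1,u)]=t(f,\pm xu+{*}f_1),\qquad [t(f,u),t(f_1,u')]=t(f,\pm(u,u')f_1)
$$
show that they generate a subgroup of finite index in $\Delta\cap N^-$. As $\Delta_0\supset\Delta\cap P$, the claim follows from~\eqref{iwahori}.

So $\beta$ vanishes on a subgroup of finite index, which contradicts $\beta\ne0$.
\end{proof}

Let $\overline A$ be the quotient of $A$ by the classes described in Theorem~\ref{restriction}. The map $\res$ factors through $\overline A$, and Lemma~\ref{ihara} gives the following.

\begin{corollary}\label{noinv}
If $p\not\equiv0,\pm1\bmod\ell$, then $G(\QQ_p)$ fixes no non-zero element of $\overline A$.
\end{corollary}

\section{Invariant classes}\label{s:invariant}

The class $\lambda$ is Hecke invariant. Its restriction to a product of open modular curves is zero, since it is a sum of pull-backs from the factors. In this section we prove the converse.

\begin{proposition}\label{kernel}
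The kernel of $T\to\overline A$ is $k\lambda$.
\end{proposition}

Choose a prime $p\notin S$, $p>5$, that is a primitive root modulo $\ell$. By Theorem~\ref{restriction} we may take it so large that $G(\QQ_p)$ fixes the image of this kernel in~$A$. Put $R=\ZZ[1/p]$, and let $\Lambda(L)$ be the group of elements of $G(\QQ)$ that lie in $K_r$ for all $r\ne p$.

\subsection{Extension to $\Lambda(L)$}

\begin{lemma}\label{extend}
The restriction $H^2(\Lambda(L),k)\to T$ is injective. Its image contains every class whose image in $A^\circ$ is fixed by $G(\QQ_p)$.
\end{lemma}
\begin{proof}
Write $G_p=G(\QQ_p)$ and $G_p^0=G_p\cap K_p$. We first show that both have zero continuous cohomology over $k$ in degrees $1$, $2$ and $3$.

A parahoric subgroup has the cohomology of its finite reductive quotient, for which $\ell$ is not a torsion prime. By Quillen's theorem~\cite{Qu} this cohomology has generators of degrees $2d-1$ and $2d$ for each basic Weyl group invariant of degree $d$ on which Frobenius acts trivially modulo~$\ell$. Frobenius acts on such an invariant by $\pm p^d$. So there is nothing in degrees $1$, $2$, $3$, with one exception. If $\ell=5$ and $G_p$ is non-split, a factor $\SL_2(\FF_{p^2})$ contributes to $H^3$. This factor belongs to the two nodes of the local Dynkin diagram that Frobenius interchanges. Its class is detected on the parahoric subgroup of those two nodes. That subgroup lies in $G^0_p$, which has no such factor.

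The spectral sequence for the action on the affine building now gives $H^1(G_p,k)=H^2(G_p,k)=0$. It also embeds $H^3(G_p,k)$ in the compatible families of classes on parahoric subgroups, and we have just seen that these vanish.

Let $A^i_p$ be the limit of the groups $H^i(\Gamma',k)$ over the congruence subgroups of $p$-power level. Let $C=\prod_{r\ne p}(G(\QQ_r)\cap K_r)$. The Hochschild--Serre spectral sequence for $C$ shows that $A^1_p=H^1(C,k)$, which is zero by Theorem~\ref{thGHS}. It also shows that $G_p$ acts trivially on the kernel $H^2(C,k)$ of $A^2_p\to A^\circ$. As $G_p$ is perfect, a class of $A_p^2$ that is fixed in $A^\circ$ is itself fixed.

By strong approximation $\Lambda(L)$ is dense in $G_p$, and there are spectral sequences
$$
H^a(G_p,A^b_p)\Rightarrow H^{a+b}(\Lambda(L),k),\qquad H^a(G^0_p,A^b_p)\Rightarrow H^{a+b}(\Gamma,k).
$$
They identify $H^2(\Lambda(L),k)$ and $T$ with the invariants of $G_p$ and of $G^0_p$ in $A^2_p$.
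\end{proof}

\subsection{Lowering the rank}

The next lemma is a homological stability argument with a complex of frames, in the manner of~\cite{Vo}.

\begin{lemma}\label{frames}
Let $L$ be an even lattice of signature $(2,n)$ and let $v\in L^\vee$ be primitive with $v^2<0$. If $L'=v^\perp\cap L$ contains $2U\oplus E_7(-1)$, then $H^2(\Lambda(L),k)\to H^2(\Lambda(L'),k)$ is injective.
\end{lemma}
\begin{proof}
Define a simplicial complex $\cW$ as follows. A simplex is a set of at most four vectors of $v+L\otimes R$, each of square $v^2$, that spans a negative definite subspace and is part of a basis of $L^\vee\otimes R$. The group $\Lambda=\Lambda(L)$ acts on $\cW$, and the stabiliser of $v$ is $\Lambda(L')$.
\smallskip

\emph{Local frames.} Fix $r\ne p$. A local frame is a sequence $v_0,\dots,v_a$ in $v+L_r$, with $a\le3$ and $v_i^2=v^2$, that is part of a basis of $L_r^\vee$. The lattice $L'_r$ contains four orthogonal hyperbolic pairs $e'_j,f'_j$. Choose $x\in L_r$ orthogonal to them with $(v,x)=1$. The vectors
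\begin{equation}\label{model}
v_0=v,\qquad v_i=v+c_{i0}x+e'_i+\sum_{1\le j\le i}c_{ij}f'_j\qquad(c_{ij}\in\ZZ_r)
\end{equation}
give local frames with any prescribed products $(v_i,v_j)\in v^2+\ZZ_r$, $i\ne j$.

Any local frame is equivalent under $G(\QQ_r)\cap K_r$ to the frame~\eqref{model} with the same Gram matrix. To see this, embed $L_r$ primitively in an even unimodular lattice, with orthogonal complement $N$. Choose $w\in N^\vee$ such that $v+w$ lies in that lattice. Then $N$ and the vectors $v_i+w$ span a direct summand, so Witt's theorem over local rings \cite[\S4]{Kn2} gives an isometry that fixes $N$ and matches the frames. Its Dickson invariant and spinor norm can be corrected on the unused pair $e'_4,f'_4$.
\smallskip

\emph{Orbits and stabilisers.} The orthogonal complement of a simplex is indefinite of dimension at least~$5$. Witt's theorem over $\QQ$ and strong approximation for the spin group of this complement turn the local statements into the following.
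\begin{itemize}
\item[(a)] Ordered simplices with the same Gram matrix are $\Lambda$-equivalent.
\item[(b)] Let $\sigma$ be a simplex of dimension at most $2$, and let $\varepsilon\in v^2+R$ be small enough in $\RR$. Then $\sigma$ can be joined to a vertex whose product with every vertex of $\sigma$ is $\varepsilon$.
\end{itemize}
Given a $2$-cycle in the complex of $\Lambda$-coinvariants of oriented chains, apply (b) to all its triangles with the same $\varepsilon$. By (a) the side faces cancel, so the cycle is a boundary.

By~\eqref{model} the orthogonal complement $N$ of an edge contains $3U$ at every prime $r\ne p$. We may alter $N$ at $p$ so that this holds there too. Then $N$ contains $2U$ by \cite[Corollary 1.13.5]{Ni}, and Theorem~\ref{thGHS} gives $H^1(\Gamma(N),k)=0$. By strong approximation $\Gamma(N)$ normally generates $\Lambda(N)$. So the pointwise stabiliser $\Lambda(N)$ of the edge has $H^1(\Lambda(N),k)=0$.
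\smallskip

\emph{Connectivity.} We claim that a subgraph of $\cW$ with at most five vertices and at most five maximal simplices lies in the link of a vertex. Take $e,e_1\in2U\subset L'$. We look for the vertex in the form
$$
v'=\gamma(v+xe+ye_1),\qquad\gamma\in\Lambda,\quad x,y\in R .
$$
For each maximal simplex $\sigma$ we need $v'$ and $\sigma$ to span a negative definite space, and $v'$ to lie outside the span of $\sigma$ in $L^\vee/rL^\vee$ for all $r\ne p$.

The first condition holds near a real vector of square $v^2$ orthogonal to all five vertices. For $r\le5$ the second holds for some vector $v+\sum_{j=1}^4x_je'_j$, because each $\sigma$ excludes at most a line in $\FF_r^4$ and $5r<r^4$. By strong approximation we can choose $\gamma$ so that $\gamma v$ satisfies these conditions, and also so that $\gamma\latt{v,e,e_1}$ meets the span of each $\sigma$ only in~$0$. Then for almost all $r$ the second condition holds for all $x,y$. For each remaining $r\ge7$ it excludes at most five lines in $\FF_r^2$. So it suffices to take $x,y$ small in $\RR$ and in suitable residue classes. This proves the claim.

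It follows that $\cW$ has diameter at most $2$. Its fundamental group is therefore generated by loops of length at most $5$, and by the claim it is trivial.
\smallskip

Thus $H^2(\Lambda,k)$ embeds in $H^2_\Lambda(\cW,k)$. In the spectral sequence of the skeleton filtration we have shown that $E_2^{2,0}=0$, $E_1^{1,1}=0$ and $E_1^{0,2}=H^2(\Lambda(L'),k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kernel}]
Put $I=2U\oplus E_8(-1)$. Repeated use of Lemma~\ref{frames}, followed by Lemma~\ref{extend} for $I$, gives injections
$$
H^2(\Lambda(L),k)\hookrightarrow H^2(\Lambda(I),k)\hookrightarrow H^2(\Gamma(I),k).
$$
Apply Lemma~\ref{frames} once more, to $I$ and a root $v$ of $E_8(-1)$. The reflection in $v$ centralises $\Lambda(v^\perp)$, so it acts trivially on the middle group. The image therefore lies in $H^2(\Orth^+(I),k)$.

The ring of modular forms for $\Orth^+(I)$ is a polynomial ring (\cite{Lo}, see also \cite{HU}). So the quotient of the affine cone over $\cD_I$ by $\Orth^+(I)$ is the complement of a surface in $\CC^{11}$. Outside codimension $2$ the stabilisers have order at most $2$. Hence the quotient orbifold has $H^2=0$ over $k$, and the Gysin sequence gives $H^2(\Orth^+(I),k)=k\lambda$.

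Since $\lambda$ extends to $G(\RR)$, we get $H^2(\Lambda(L),k)=k\lambda$. Lemma~\ref{extend} completes the proof.
\end{proof}

\section{The Galois action and Maass relations}\label{s:galois}

Let $\overline T=T/k\lambda\subset\overline A$. Theorem~\ref{restriction} with $\Sigma=\{p\}$ lets us transfer identities at $p$ from modular curves to $\overline A$: a linear combination of elements of $\bH(\QQ_p)\times\Gal(\overline\QQ/\QQ)$ kills $\alpha\in\overline T$ as soon as it kills $\res(g\alpha)$ for every $g\in G(\Af^p)$.

Such a class $\res(g\alpha)$ comes from a level $N$ prime to $p$. At that level the Shimura variety of $\bH$ is a union of components of $Y_N\times Y_N$, where $Y_N$ is the full modular curve over $\QQ$. We extend the class by zero to
$$
\beta\in H^1(Y_{N,\overline\QQ},k)\otimes H^1(Y_{N,\overline\QQ},k).
$$
The map $\alpha\mapsto\beta$ is well-defined on $\overline T$ and Galois equivariant.

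Suppose that $p\ne\ell$. Let $T_i$ and $S_i$ be the Hecke operators of $\diag(p,1)$ and $\diag(p,p)$ on the $i$-th factor. A geometric Frobenius element $F$ at $p$ acts as $F_1F_2$. The central character and the Eichler--Shimura relation give
\begin{equation}\label{ES}
S_1S_2\beta=\beta,\qquad F_i^2-T_iF_i+pS_i=0 .
\end{equation}
The opposite sign convention for canonical models replaces $(T_i,S_i)$ by $(S_i^{-1}T_i,S_i^{-1})$, which changes nothing below. We fix a character $\psi_p\colon\QQ_p\to k^\times$ with kernel $\ZZ_p$.

\subsection{All classes are Tate classes}

Let $\chi$ be the cyclotomic character modulo $\ell$. The use of Fourier coefficients in the next proof is suggested by the theory of representations of low rank (see~\cite{Li}).

\begin{proposition}\label{tate}
The group $\Gal(\overline\QQ/\QQ)$ acts on $\overline T$ through $\chi^{-1}$.
\end{proposition}
\begin{proof}
Let $p\notin S$ with $p\not\equiv\pm1\bmod\ell$, and put $\kappa=p^{-1}F+pF^{-1}$. We first show that
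\begin{equation}\label{kappa}
(\kappa^2-4)\alpha=0\qquad\text{for all }\alpha\in\overline T .
\end{equation}

By~\eqref{ES} the operator
$$
F^4-T_1T_2F^3+(pS_2T_1^2+pS_1T_2^2-2p^2)F^2-p^2T_1T_2F+p^4
$$
kills every $\beta$ as above. Its coefficients are sums of upper triangular elements of $\bH(\QQ_p)$, so it kills $\alpha$. Let $\mu$ be the isometry that multiplies $e,f$ by $p,p^{-1}$ and fixes $M$. Define $\nu$ in the same way using $e_1,f_1$. Modulo the upper unipotent group $T_i$ becomes $p\diag(p,1)+\diag(1,p)$, and the operator factorises. We find that
\begin{equation}\label{factor}
(\kappa-p\mu-p^{-1}\mu^{-1})w=0,\qquad\text{where }w=(\kappa-\nu-\nu^{-1})\alpha,
\end{equation}
in the coinvariants of $\overline A$ under $\{t(e,a)\mid a\in U_1\otimes\QQ_p\}$.

For $u\in M\otimes\QQ_p$ and $x\in\overline A$, let $x_u$ be the image of $x$ in the largest quotient on which each $t(e,a)$, $a\in M\otimes\QQ_p$, acts as $\psi_p((a,u))$. Suppose that $u\ne0$ is orthogonal to $U_1$. By~\eqref{factor}, if $w_{u/p}$ and $w_u$ vanish then so does $w_{pu}$. By smoothness $w_{u/p^j}=0$ for large $j$. Hence $w_u=0$.

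Now let $u\ne0$ be arbitrary. Choose a unimodular sublattice $\Omega_0\subset M_p\cap u^\perp$ of rank $3$. For a self-dual lattice $\Omega=g\Omega_0$, with $g\in\SO(\Omega_0\otimes\QQ_p)$, put $a(\Omega)=(g\alpha)_u$. The lattice $\Omega$ has $p+1$ Kneser neighbours, one for each isotropic line modulo $p$. Any two of these lines lift to a hyperbolic pair, and every hyperbolic pair of $M_p$ is equivalent to $e_1,f_1$. So conjugating the previous paragraph gives
$$
a(\Omega')+a(\Omega'')=\kappa\,a(\Omega)
$$
for any two distinct neighbours of $\Omega$. Using three neighbours we obtain $2a(\Omega')=\kappa a(\Omega)$. By symmetry $2a(\Omega)=\kappa a(\Omega')$. Hence $((\kappa^2-4)\alpha)_u=0$.

A smooth vector $x$ with $x_u=0$ for all $u\ne0$ is fixed by every $t(e,a)$. The group generated by these transvections and $K_p$ contains $G(\QQ_p)$. So~\eqref{kappa} follows from Corollary~\ref{noinv}.

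For each prime $r$, Theorem~\ref{restriction} with $\Sigma=\{r\}$ embeds $\overline T$ in a sum of groups $H^1(Y_N)\otimes H^1(Y_N)$ with $r\nmid N$. So $\overline T$ is unramified outside $\ell$. At $\ell$ it is a Fontaine--Laffaille representation with weights in $[0,2]$. By~\cite{FL}, the only powers of $\chi$ that can occur as constituents for inertia are $1$, $\chi^{-1}$ and $\chi^{-2}$. Moreover, if every constituent is $\chi^{-1}$, then inertia acts through $\chi^{-1}$.

Let $g_0$ be an element of inertia at $\ell$ that generates the tame quotient topologically. By Chebotarev's theorem we may choose $p\notin S$ and $F$ so that $F$ acts as $g_0$ on $\overline T$ and on $\mu_\ell$. Then $p$ is a primitive root modulo $\ell$. By~\eqref{kappa} the eigenvalues of $g_0$ on $\overline T\otimes\chi$ are $\pm1$. So each constituent of $\overline T$ for inertia is $\chi^{-1}$ or $\chi^{-(\ell+1)/2}$. The second is excluded because $3\le(\ell+1)/2\le\ell-2$. Hence $\overline T\otimes\chi$ is unramified everywhere, and it is trivial by Minkowski's theorem.
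\end{proof}

\subsection{Maass relations}

Let $p\ne\ell$ be any prime, and consider pairs $(x,y)$ of vertices of the trees of the two factors $\GL_2(\QQ_p)$. Call a pair even or odd according to the sum of the distances to the standard vertices $x_0,y_0$. The even pairs form one orbit of $\bH(\QQ_p)$. For $\alpha\in\overline T$ and $(x,y)=h(x_0,y_0)$ we put $\alpha(x,y)=h\alpha$.

\begin{lemma}\label{ruling}
For every odd pair $(x,y)$ we have in $\overline A$
$$
\sum_{x'\sim x}\alpha(x',y)=\sum_{y'\sim y}\alpha(x,y').
$$
\end{lemma}
\begin{proof}
By Proposition~\ref{tate} we have $F_1F_2\beta=p\beta$. So by~\eqref{ES}
$$
T_1\beta=(F_1+pS_1F_1^{-1})\beta=(pF_2^{-1}+S_2^{-1}F_2)\beta=S_2^{-1}T_2\beta .
$$
After multiplication by $(1,\diag(p,1))$ this involves only elements of $\bH(\QQ_p)$, so it transfers to $\alpha$. It is the required identity for one odd pair, and $\bH(\QQ_p)$ is transitive on odd pairs.
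\end{proof}

If $p\notin S$, let $D_p=\bG(\QQ_p)$ and let $J_p=\SL_2(\QQ_p)\ltimes\Heis(\QQ_p)$ be the Jacobi group. If $p\in S\setminus\{\ell\}$, let $D_p=\bH(\QQ_p)$ and $J_p=\SL_2(\QQ_p)\times Z(\QQ_p)$. We regard $\psi_p$ as a character of $Z(\QQ_p)$. The next result is the analogue of the fact that a Maass lift is determined by its first Fourier--Jacobi coefficient.

\begin{proposition}\label{maass}
Let $\alpha\in\overline T$. In the largest quotient of the span of $D_p\alpha$ on which $Z(\QQ_p)$ acts by $\psi_p$, the image of $\alpha$ generates everything under $J_p$.
\end{proposition}
\begin{proof}
Divide further by the span of $J_p\alpha$ and call the resulting $J_p$-module $Q$. We must show that $Q=0$.

Say that a vertex $y$ of the second tree has height $j$ if its stabiliser in $Z(\QQ_p)=\QQ_p$ is $p^j\ZZ_p$. If $j<0$ then $\alpha(x,y)=0$ in $Q$, since $\psi_p$ is non-trivial on the stabiliser. The same holds for $j=0$, since then $\alpha(x,y)\in J_p\alpha$. A vertex of height $j\ge0$ has one neighbour of height $j-1$. Its other $p$ neighbours have height $j+1$ and are permuted transitively by $p^j\ZZ_p\subset\ker\psi_p$. By Lemma~\ref{ruling} and induction on $j$, all of $\bH(\QQ_p)\alpha$ vanishes in $Q$. This settles the case $p\in S$.

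Now let $p\notin S$. The same argument shows that $\bH(\QQ_p)m\alpha$ vanishes in $Q$ whenever $m\alpha$ does, for $m\in\SO(L_0\otimes\QQ_p)$. By the Iwasawa decomposition it remains to show that every $m\alpha$ vanishes. This vector depends only on the lattice $\Omega=m(L_0\otimes\ZZ_p)$. Any two self-dual lattices are joined by a chain of neighbours. So suppose that $\alpha'=m\alpha$ vanishes in $Q$. Let $e_2,f_2$ be a hyperbolic pair in $\Omega$, and let $\nu_2$ multiply them by $p,p^{-1}$. We have to show that $\nu_2\alpha'$ vanishes.

Conjugate Lemma~\ref{ruling} so that $e_2,f_2$ replace $e_1,f_1$. At a suitable odd pair it reads
$$
\mu^{-1}\alpha'+\sum_{s=0}^{p-1}t(e,se_2)\,\nu_2\alpha'=\mu^{-1}\nu_2\alpha'+\sum_{s=0}^{p-1}t(e,sf_2/p)\,\alpha' .
$$
(The two sides run over the two families of self-dual lattices containing $\latt{e,pf,pe_2,f_2}$.) The first term on each side is fixed by $t(e,e_1/p)$, so it vanishes in $Q$. The sum on the right vanishes by hypothesis. The element $t(e_1,f_2/p)$ of $J_p$ fixes $\nu_2\alpha'$, and its commutator with $t(e,se_2)$ is $t(e,\pm se_1/p)$. So the terms of the sum on the left lie in distinct eigenspaces of this element in $Q$. Each of them is therefore zero.
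\end{proof}

\section{The first Fourier--Jacobi coefficient}\label{s:FJ}

Let $W=W(k)$ be the ring of Witt vectors and let $E$ be its field of fractions. Fix an isomorphism $\overline E\cong\CC$.

\subsection{Hodge classes modulo $\ell$}

By a \emph{pair} $(\cU,D)$ we mean a smooth $W$-scheme of finite type with a relative normal crossings divisor. We need the following consequence of the comparison theorems.

\begin{proposition}\label{hodge}
There are $k$-linear maps, functorial in the pair,
$$
\delta\colon H^2\big((\cU\setminus D)_{\overline E},k\big)\longrightarrow H^1\big(\cU_k,\Omega^1(\log D)\big).
$$
If $\cU$ is proper, then $\delta$ is injective on the subspace where $\Gal(\overline E/E)$ acts through $\chi^{-1}$.
\end{proposition}
\begin{proof}
Since $2\le\ell-2$, the syntomic complex of weight $2$ modulo $\ell$ is isomorphic to the truncation $\tau_{\le2}$ of the nearby cycles of $\FF_\ell(2)$. This theorem of Kato, Kurihara and Tsuji~\cite{Ts} is local, and needs no properness. Apply it over the finite extensions of $E$ and pass to the limit. We get a functorial map
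$$
H^2\big((\cU\setminus D)_{\overline E},\FF_\ell(2)\big)\longrightarrow H^2\big(\cU_k,\mathrm{Fil}^2(A_{\rm cris}/\ell\otimes_k\Omega^\bullet(\log D))\big).
$$
The graded piece $\gr^2$ of this complex has zero differential, so we can project to $\gr^1(A_{\rm cris}/\ell)\otimes_kH^1(\Omega^1(\log D))$. The period $t$ of $\ZZ_\ell(1)$ is non-zero in $\gr^1(A_{\rm cris}/\ell)\cong\cO_{\overline E}/\ell$, where it has valuation $1/(\ell-1)$. Choose once and for all a $k$-linear form that sends $t$ to $1$. Composing with it and extending scalars defines $\delta$.

If $\cU$ is proper, the displayed map is the comparison that matches \'etale cohomology with the Fontaine--Laffaille module $H^2_{\rm dR}(\cU_k,\log D)$: see \cite{FM}, \cite{Ts} and also \cite[Theorem 5.3]{Fa}. The part on which the Galois group acts through $\chi^{-1}$ corresponds to a subobject $N$ of pure weight $1$, and it is mapped isomorphically onto $t\otimes N^{\varphi_1=1}$. We have $N^{\varphi_1=1}\otimes k=N$. Morphisms are strict, so $N$ embeds in $\gr^1H^2_{\rm dR}=H^1(\Omega^1(\log D))$.
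\end{proof}

For $\ell\nmid N$ let $X(N)$ be the compactified modular curve over $W$, and let $M_2(N)$ be the space of modular forms of weight $2$ over $k$. For $X(N)\times X(N)$ the target of $\delta$ is
\begin{equation}\label{kunneth}
H^1(X(N)_k,\cO)\otimes M_2(N)\ \oplus\ M_2(N)\otimes H^1(X(N)_k,\cO).
\end{equation}

Let $\beta$ lie in the span of $\bG(\Af^\ell)\overline T$ in $\overline A$. On the identity component, $\res\beta$ comes from a level prime to $\ell$. It does so uniquely in the limit over such levels, because $\SL_2(\ZZ_\ell)$ is perfect. Take the first component of $\delta(\res\beta)$ in~\eqref{kunneth} and expand it at the cusp $\infty$ of the second factor:
\begin{equation}\label{expansion}
\sum_{m\ge0}b_m\,q_2^m\,\frac{dq_2}{q_2},\qquad b_m\in\varinjlim_{\ell\nmid N}H^1(X(N)_k,\cO),\quad m\in\ZZ_{(\ell)} .
\end{equation}
We define $\Xi(\beta)=b_1$. The map $\Xi$ commutes with the first factor $\SL_2(\Af^\ell)$. It transforms under $Z(\Af^\ell)$ by a character $\prod\psi_p$, where $\psi_p$ has kernel $\ZZ_p$.

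Let $\ZZ_{(S)}$ be the ring of rational numbers that are integral at $S$.

\begin{proposition}\label{injective}
If $\alpha\in\overline T$ and $\Xi(h\alpha)=0$ for all $h\in\Heis(\ZZ_{(S)})$, then $\alpha=0$.
\end{proposition}
\begin{proof}
Let $\pi$ be the span of $\bH(\Af^\ell)\bG(\Af^S)\alpha$. The group $\Heis(\ZZ_{(S)})$ is dense in $\Heis(\Af^S)$, and its components at $S$ fix $\alpha$. So $\Xi$ vanishes on all translates of $\alpha$ by products of elements of the groups $J_p$. Proposition~\ref{maass}, applied at one prime after another, shows that $\Xi$ vanishes on $\pi$.

Let $\beta\in\pi$. For a positive unit $m$ of $\ZZ_{(\ell)}$, the rational element $(\diag(m,1),\diag(m,1))$ preserves $\pi$ and rescales the exponents in~\eqref{expansion}. So $b_m=0$ for every such $m$. Thus the forms of weight $2$ that occur in~\eqref{expansion} are killed by $q_2\,d/dq_2$. By Katz's theorem~\cite{Ka} the kernel of this operator consists of products of an $\ell$-th power and a power of the Hasse invariant. In weight $2<\ell-1$ it is zero. So the first component of $\delta(\res\beta)$ vanishes.

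The product of the reflections in $e_1-f_1$ and in a root of $L_0$ lifts to $\Gamma$. It preserves $\pi$ and interchanges the factors of $\bH$. Hence the second component vanishes too. By Propositions~\ref{tate} and~\ref{hodge}, $\res\beta$ is zero on the identity component. Translating by $\bH(\Af^\ell)$ we see that $\res$ vanishes on $\pi$. Theorem~\ref{restriction} with $\Sigma=S$ gives $\alpha=0$.
\end{proof}

\subsection{The boundary over $W$}\label{ss:boundary}

It remains to show that the classes $\Xi(h\alpha)$ are the values of a single Jacobi class.

Choose a large prime $N_0\notin S$ with $N_0\equiv2\bmod\ell$. The elements of $K$ that reduce modulo $N_0$ into $\Heis$ form a neat subgroup. Let $X$ be the identity component of the Shimura variety of this level, over $E$, and choose a smooth projective cone decomposition. The isotropic plane $\latt{e,e_1}$ gives the boundary curve $Y=Y(N_0)$ with compactification $\overline Y$. The cusps of $Y$ correspond to the translates of $e$ by $\SL_2(\ZZ)$. We describe the cusp $e$; the others are the same.

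At $e$ the domain is the tube over the positive cone $C\subset M\otimes\RR$. We write $q^v=\exp(2\pi i(v,\,\cdot\,))$ for $v$ in the dual of the translation lattice $\ZZ e_1\oplus L_0\oplus N_0\ZZ f_1$, and we call $(v,e_1)$ the \emph{degree} of $q^v$. Let $\partial$ be the logarithmic vector field with $\partial q^v=(v,e_1)q^v$. The group $L_0$ acts on the fan through the transvections $t(e_1,u)$.

For $h\in\Heis(\ZZ_{(S)})$, the class $\res(h\alpha)$ is the pull-back of $\alpha$ under a map $\iota_h\colon Y(N)\times Y(N)\to X$ with $\ell\nmid N$. In tube coordinates
$$
\iota_h(\tau_1,\tau_2)=\tau_1f_h+\tau_2e_1+w_h,
$$
where $f_h$ and $w_h$ lie in $M\otimes\ZZ_{(S)}$, $f_h^2=0$ and $(f_h,e_1)=1$. So pull-back of Fourier series is the substitution
\begin{equation}\label{ev}
\ev_h\colon q^v\longmapsto\exp(2\pi i(v,w_h))\,q_1^{(v,f_h)}q_2^{(v,e_1)} .
\end{equation}

We use Madapusi Pera's integral model $\cX$ of the toroidal compactification of $X$ (\cite[Theorem 4.1.5]{MP}; see also \cite[\S2]{LSt}). It exists for any level at $\ell$. It is obtained from a Faltings--Chai compactification by normalisation and toric subdivision, and its boundary charts are the normalisations of the Siegel charts. In our case this gives the following.
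\begin{itemize}
\item[(1)] The stratum of $\latt{e,e_1}$ is $B=\cE\otimes L_0$, where $\cE\to Y$ is the universal elliptic curve over $W$. The completion of $\cX$ along $B$ is the completion of a line bundle $\cL^{-1}$ along its zero section, and $\partial$ is the Euler vector field.
\item[(2)] Along the strata over the cusp $e$, the completion of $\cX$ is covered by the completed affine torus embeddings over $W$ of the cones $\sigma$ that meet $C$. They are completed along the orbits of the faces that meet $C$.
\item[(3)] The map $\iota_h$ extends over $W$ to a toric blow-up of $X(N)\times X(N)$ at the corners. In the charts (2) it is given by~\eqref{ev}.
\end{itemize}
When $\ell\mid\det L$ we must check that the normalised charts are the smooth ones just listed. The Shimura varieties at the base of these charts, for $\GL_2$ and for $\GL_1$, have maximal level at $\ell$, so they have their usual smooth models. The homomorphism from $\cE\otimes L_0$ to the abelian scheme of the Siegel chart extends over $W$ by \cite[I.2.7]{FC}. It has finite kernel on the generic fibre, so it is finite. Hence $\cE\otimes L_0$ is the normalisation. The torus torsors are provided by the cited theorem. Statement (3) is functoriality of normalisation, and for $h=1$ it shows that the $q^v$ are integral coordinates. Compatibilities between the charts hold over $\CC$, and hence over $W$ by flatness.

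In particular the largest open subset $\cU\subset\cX$ that forms a pair with its boundary contains all these strata, and the whole generic fibre.

The bundle $\cL$ is relatively ample on $B\to Y$. So its direct image $\cJ$ is locally free and commutes with base change, and $H^1(B_k,\cL)=0$. On the punctured formal disc at a cusp, $\cJ$ has a basis of theta series. Its sections there are the $L_0$-invariant series $\sum c(v)q^v$ of degree $1$ in which $v^2$ is bounded below. We extend $\cJ$ to a vector bundle on $\overline Y$ by the condition $v^2\ge0$. It is equivariant for $\SL_2(\ZZ/N_0)$, and over $\CC$ it is the pull-back of the bundle in~\eqref{serre}. After dropping the factor $q_2$, the substitution~\eqref{ev} maps the pull-back of $\cJ$ to $\cO_{X(N)}$.

\begin{lemma}\label{dimension}
The $\SL_2(\ZZ/N_0)$-invariants of $H^1(\overline Y_k,\cJ)$ have dimension $s(L)$.
\end{lemma}
\begin{proof}
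Let $\sum c(v)q^v$ be a global section of $\cJ$ over $k$. Each of its evaluations is constant. Varying $w_h$ separates the terms, so $c(v)\ne0$ forces $(v,f_h)=0$ for all $h$. This is impossible. Hence $H^0(\overline Y_k,\cJ)=0$, and $H^1(\overline Y,\cJ)$ is free over $W$. The order of $\SL_2(\ZZ/N_0)$ is prime to $\ell$, so the result follows from~\eqref{serre}.
\end{proof}

\begin{proposition}\label{jacobi}
For every $\alpha\in T$ there is an $\SL_2(\ZZ/N_0)$-invariant class $\xi\in H^1(\overline Y_k,\cJ)$ such that $\Xi(h\alpha)=\ev_h(\xi)$ for all $h\in\Heis(\ZZ_{(S)})$.
\end{proposition}
\begin{proof}
We work over $k$. Regard $\delta(\alpha)$ as a torsor $\cP$ under $\Omega^1(\log D)$ on $\cU_k$. For a logarithmic form $\omega$ on one of the charts, let $\{\omega\}$ be the part of degree $1$ of the function $\omega(\partial)$. Along $B$ this operation turns $\cP$ into an $\cL$-torsor, which has a section $s_B$ because $H^1(B_k,\cL)=0$.
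\smallskip

\emph{Construction of $\xi$.} Consider the cusp $e$. Let $R_\sigma$ be the ring of the chart of a cone $\sigma$. Its elements are series in the $q^v$ with $v$ non-negative on $\sigma$. For each maximal cone $\sigma$ choose a section $s_\sigma$ of $\cP$ over this affine chart. We do so $L_0$-equivariantly, which is possible because $L_0$ acts freely on the maximal cones. If $\sigma\cap\sigma'$ meets $C$ we put
$$
c_{\sigma\sigma'}=\{s_\sigma-s_{\sigma'}\}\in R_{\sigma\cap\sigma'} .
$$
If $\sigma$ contains $e_1$ we put $a_\sigma=\{s_\sigma-s_B\}$. This lies in a monomial multiple of $R_\sigma$, and for such cones
\begin{equation}\label{coboundary}
c_{\sigma\sigma'}=a_\sigma-a_{\sigma'} .
\end{equation}
Coefficient by coefficient, $c$ is a cocycle on the nerve of the cover of $C$ by the maximal cones. This nerve is contractible, and the cones containing $e_1$ span a connected part of it. So there is a unique way to define formal series $a_\sigma$ for all maximal cones such that~\eqref{coboundary} holds. By uniqueness they are $L_0$-equivariant.

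Let $v$ have degree $1$ and $v^2<0$. The set $C_v=\{\rho\in C\mid(v,\rho)<0\}$ is convex and non-empty. If $\sigma\cap\sigma'$ meets $C_v$, then $q^v$ does not occur in $c_{\sigma\sigma'}$. Hence the coefficient of $q^v$ in $a_\sigma$ is the same for all $\sigma$ that meet $C_v$. Call it $\phi(v)$, and put
$$
\phi=\sum_{v^2<0}\phi(v)q^v .
$$
This series is $L_0$-invariant. The $L_0$-orbits in degree $1$ are represented by vectors $v_i+je_1$ with finitely many $v_i$. Using one cone $\sigma\ni e_1$ we see that $\phi(v_i+je_1)=0$ for $j\ll0$. So $\phi$ is a principal part for $\cJ$. We let $\xi$ be the class in $H^1(\overline Y_k,\cJ)$ of the principal parts obtained in this way at all the cusps, always with the same~$s_B$.
\smallskip

\emph{Evaluation.} Fix $h$, and let $\cP'$ be the torsor $\delta(\res(h\alpha))$ on $X(N)\times X(N)$. By functoriality of $\delta$, the pull-backs of $\cP$ and $\cP'$ are isomorphic on the preimage of $\cU$ in the blow-up (3). The class $\Xi(h\alpha)$ is the $\cO$-torsor on $X(N)\times\{\infty\}$ obtained from $\cP'$ by the operation $\{\ \}$. Over $Y(N)$ it is trivialised by $s_B$. At a corner choose a section $s'$ of $\cP'$ over the complete local ring. Then $\Xi(h\alpha)$ is represented by the polar parts of the series $\{s'-s_B\}$ in $q_1$.

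Every corner is of the form~\eqref{ev} after conjugating by $\SL_2(\ZZ)$. The blow-up subdivides the quadrant spanned by $e_1$ and $f_h$ into consecutive cones. Choose maximal cones $\sigma_0,\dots,\sigma_t$ containing them, with $e_1\in\sigma_0$ and $f_h\in\sigma_t$. The interior of the quadrant lies in $C$. So $\ev_h$ can be applied term by term to $a_{\sigma_0}$ and to each $c_{\sigma_i\sigma_{i+1}}$, and only finitely many terms contribute to each power of $q_1$. Adding up~\eqref{coboundary} along the chain gives
$$
\{s'-s_B\}=\ev_h(a_{\sigma_t})+\{s'-s_{\sigma_t}\}.
$$
The last term has no negative powers of $q_1$, since it lives on the chart whose cone contains $f_h$. A term $q^v$ of $a_{\sigma_t}$ contributes a negative power only if $(v,f_h)<0$. In that case $v^2<0$ and $\sigma_t$ meets $C_v$, so its coefficient is $\phi(v)$. Thus $\{s'-s_B\}$ and $\ev_h(\phi)$ have the same polar part, and $\Xi(h\alpha)=\ev_h(\xi)$.
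\smallskip

Finally, $\SL_2(\ZZ)$ fixes $\alpha$ and normalises $\Heis(\ZZ_{(S)})$. So it fixes the family $(\Xi(h\alpha))_h$. Evaluation is equivariant, and we may replace $\xi$ by its average over $\SL_2(\ZZ/N_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}

By Proposition~\ref{injective} the map $\alpha\mapsto(\Xi(h\alpha))_h$ is injective on $\overline T$. By Proposition~\ref{jacobi} and Lemma~\ref{dimension} its image has dimension at most $s(L)$. By Proposition~\ref{kernel} we have $\overline T=T/k\lambda$, so $\dim T\le1+s(L)$. This is~\eqref{bound}, and the theorem follows.\qed

\section{Brauer groups}\label{s:brauer}

In this section the ground field is $\CC$, and $\Br(X)$ is the torsion subgroup of $H^2_{\text{\'et}}(X,\mathbb G_m)$. Let $\cF(L)=\Ot(L)\backslash\cD_L$. Everything below holds equally for $\SOt(L)$.

\begin{theorem}\label{brauer}
Let $L$ be as in Theorem~\ref{main}. Let $X$ be either the stack $[\Ot(L)\backslash\cD_L]$ or the smooth locus of $\cF(L)$. Then $\Br(X)$ is finite, of order $2^a3^b$ for some $a,b\ge0$. For every $m$ prime to $6$ the first Chern class gives an isomorphism
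$$
\Pic(X)\otimes\ZZ/m\ \cong\ H^2(X,\mu_m)\ \cong\ (\ZZ/m)^{1+s(L)} .
$$
\end{theorem}
\begin{proof}
An isometry that fixes a divisor of $\cD_L$ pointwise is, up to sign, the identity or a reflection. So the stabilisers are $2$-groups outside codimension $2$. Removing a closed subset of codimension $2$ from a smooth stack changes neither $H_1$, $H_2$ nor $\Pic$. Hence both choices of $X$ have the same homology as $\Ot(L)$ over $\ZZ[\frac12]$ in degrees at most $2$.

By Theorems~\ref{thBru} and~\ref{main}, divisor classes span $H^2(X,\QQ)$. The Kummer sequence then identifies $\Br(X)$ with the torsion of $H^3(X,\ZZ)$, which is dual to the torsion of $H_2(X,\ZZ)$. Theorem~\ref{main} gives the first statement, and the Kummer sequence gives the second.
\end{proof}

\begin{corollary}\label{K3}
For every $d\ge1$ the conclusions of Theorem~\ref{brauer} hold for the moduli stack $\cM_{2d}$ of primitively polarised K3 surfaces of degree $2d$ with at most rational double points.
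\end{corollary}
\begin{proof}
This stack is smooth with coarse space $\cF(L_{2d})$. By~\cite{DFV} there is a morphism $[\Ot(L_{2d})\backslash\cD_{L_{2d}}]\to\cM_{2d}$. It is an isomorphism over the locus of smooth surfaces, and it is surjective on stabilisers at the generic points of the discriminant. So the proof of Theorem~\ref{brauer} applies.
\end{proof}

\begin{corollary}
Let $L$ be as in Theorem~\ref{main} and let $\widetilde X$ be any smooth projective model of $\cF(L)$. Then $\Br(\widetilde X)$, $H^3(\widetilde X,\ZZ)$ and $\pi_2(\widetilde X)$ have no $\ell$-torsion for any prime $\ell\ge5$.
\end{corollary}
\begin{proof}
The group $\Br(\widetilde X)$ is the unramified Brauer group of the function field. So it embeds in the Brauer group of the smooth locus of $\cF(L)$. It also surjects onto the torsion of $H^3(\widetilde X,\ZZ)$. Finally $\widetilde X$ is simply-connected by \cite[Theorem 5.5]{GHS}, so $\pi_2(\widetilde X)=H_2(\widetilde X,\ZZ)$.
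\end{proof}

\begin{example}\label{sharp}
The group $H_2(\Ot(L_2),\ZZ)$ has an element of order $3$, and $H_2(\Ot(L_4),\ZZ)$ has an element of order $4$.
\end{example}

Indeed, the linear system of the polarisation is a Brauer--Severi scheme over $\cM_{2d}$. For $d=2$ restrict it to the stack $[V/\PGL_4]$ of smooth quartics, where $V\subset\PP^{34}$. The order of its class is the least positive fibre degree of a line bundle on $[V\times\PP^3/\PGL_4]$. The centre of $\SL_4$ acts trivially on quartic forms, so this degree is $4$. For $d=1$ the same argument with plane sextics gives order $3$, and passing to the $\mu_2$-gerbe of double planes does not change it. Both classes extend to the quotient stack, whose Brauer group is dual to the torsion of $H_2$.

\end{document}
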